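# A short proof of the classification of ℚ-conic bundles with reducible fibre over a singular base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori and Prokhorov classified ℚ-conic bundle germs with singular base and reducible central fibre. We give a direct proof, based on a fixed point count on the central fibre and an estimate for one Jacobian determinant. It uses neither the minimal model program nor any classification of extremal contractions. The count also gives a short proof that the base of every ℚ-conic bundle is Du Val of type A.

## 1. Introduction

A *ℚ-conic bundle* is a projective morphism $f\colon X\to Z$ from a threefold with terminal singularities to a surface, such that $f_*\mathcal O_X=\mathcal O_Z$, all fibres are one-dimensional, and $-K_X$ is $f$-ample. We work with the analytic germ along $C=f^{-1}(o)_{\rm red}$.

**Theorem** (Mori–Prokhorov [MP2, Theorem 1.3]). *Let $f\colon (X,C)\to(Z,o)$ be a ℚ-conic bundle germ with $C$ reducible and $(Z,o)$ singular.*

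**(a)** *$(Z,o)$ is Du Val of type $A_1$, and $(X,C)$ is the $\mu_2$-quotient of an index-two ℚ-conic bundle germ $(X',C')\to(\mathbb C^2,0)$. The action is free in codimension one on $X'$ and on $\mathbb C^2$. The curve $C'$ has four components, none of them invariant, and $X$ has a unique non-Gorenstein point $P$.*

**(b)** *Either $P$ is a cyclic quotient singularity $\frac14(1,1,-1)$ and $(X,C_i)$ is of type $(\mathrm{IA}^\vee)$ for each component $C_i\subset C$, or $P$ is of type $cAx/4$ and each $(X,C_i)$ is of type $(\mathrm{II}^\vee)$.*

**(c)** *$X'$ is given in $\mathbb P(1,1,1,2)_{y_1,\dots,y_4}\times\mathbb C^2_{u,v}$ by*
$$y_1^2-y_3^2=\psi_1(y;u,v),\qquad y_2^2-y_3^2=\psi_2(y;u,v),$$
*where the $\psi_i$ are weighted quadratic in $y$ and $\psi_i(y;0,0)=0$. The action is*
$$(y_1,y_2,y_3,y_4;u,v)\mapsto(-y_1,-y_2,y_3,-y_4;-u,-v).$$

**(d)** *Conversely, if $X'$ and the action are as in (c) and $X'/\mu_2$ is terminal, then $X'/\mu_2\to\mathbb C^2/\mu_2$ is a ℚ-conic bundle germ with reducible central fibre.*

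**Previous work.** The only proof I know is the original one; later accounts such as [Pr21] and [MP24] quote it. It runs the minimal model program on a ℚ-factorialization of $X$, applies the classification for irreducible $C$ from [MP1], and traces the singularities back through flips, divisorial contractions and crepant contractions. This requires the classification of extremal neighbourhoods [Mo88, KM92], Kawamata's theorem on divisorial contractions [Ka96], Mori's description of semistable flips [Mo02], and the classification of index-two ℚ-conic bundles [Pr97, MP1].

**What is new.** We prove the whole theorem without any of these results. Apart from standard complex geometry, such as Serre duality, we use only the three facts stated in §2.1. After the usual base change $X=X'/G$, there are two new steps.

1. For $1\ne g\in G$, the indices of the fixed points of $g$ on $X'$ add up to at most 2 (Proposition 4).
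2. A Jacobian estimate, uniform over all types of terminal points, bounds the number of non-Gorenstein points on one or two components of $C'$ (Lemma 5 and Corollary 6).

**Borrowed ideas.** Section 2 reproves basic facts from [Mo88, §§1–2] and [MP1, §§2, 4]. The numbers $w_Q$, and the idea of studying the canonical sheaf to first order along a curve, are Mori's. Lemma 3 is an elementary form, for curves, of the Lefschetz formula of [BFQ]. Averaging over Galois conjugates follows Mukai's fixed point count on K3 surfaces [Mu88]. Riemann–Roch is applied in a related way to del Pezzo fibrations in [MP09]. Lifting equations from the central fibre is the method of [Pr97] and [MP1, §12].

## 2. Preliminaries

In §§2–4 the curve $C$ may be irreducible.

### 2.1. Quoted results

**(T) Terminal singularities** ([Mo85], [Re87]; simple connectedness is [Mi68, Theorem 5.2]). A three-dimensional terminal singularity $V$ of index $m\ge1$ is $V^\sharp/\mu_m$, where the index-one cover $V^\sharp$ is a hypersurface $\{\phi=0\}\subset(\mathbb C^4,0)$. The punctured germ $V^\sharp\setminus\{0\}$ is smooth and simply connected, and $\mu_m$ acts freely on it. For some $a$ prime to $m$, the weights of $(x_1,x_2,x_3,x_4;\phi)$ are
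$$(1,-1,a,0;0)\bmod m,\qquad\text{or}\qquad (1,-1,a,2;2)\ \text{ with } m=4\ \ (\text{type } cAx/4).$$
Cyclic quotients belong to the first series, with $\phi=x_4$.

The residue $\Omega$ of $dx_1\wedge\dots\wedge dx_4/\phi$ generates $\omega_{V^\sharp}$ and has weight $a$. So the sections of $\mathcal O_V(jK_V)$ are the $h\Omega^j$ with $h$ of weight $-ja$. These sheaves are direct summands of $\mathcal O_{V^\sharp}$, hence Cohen–Macaulay.

**(V) Kawamata–Viehweg vanishing** ([Na87, §3] in the analytic setting). Let $\pi\colon V\to S$ be projective with $V$ terminal, and let $D$ be a ℚ-Cartier Weil divisor with $D-K_V$ $\pi$-ample. Then $R^i\pi_*\mathcal O_V(D)=0$ for $i>0$.

**(F) Finite maps.** A normal surface germ that is a finite image of a smooth germ is a quotient singularity [Br68, Satz 2.8]. A normal finite cover of a terminal threefold, étale in codimension one, is terminal [KM98, 5.20].

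### 2.2. Base change and the central fibre

A smooth surface germ meeting $C$ transversally at a general point is finite over $(Z,o)$. So $(Z,o)=(\mathbb C^2_{u,v},0)/G$, where the finite group $G\subset GL_2(\mathbb C)$ acts freely outside $0$.

Let $Y=X'$ be the normalization of $X\times_Z\mathbb C^2$, with projection $f'\colon Y\to\mathbb C^2$. The quotient map $Y\to X=Y/G$ is étale outside $C$, hence over the whole smooth locus of $X$ by purity. Therefore:

- each $g\ne1$ has finitely many fixed points, all lying over $0$;
- $Y$ and each $Y/\langle g\rangle$ are terminal;
- $f'$ is a ℚ-conic bundle, with general fibre $\mathbb P^1$.

Let $F=\{u=v=0\}$ be the scheme-theoretic fibre. Put $C'=F_{\rm red}$ and $\omega=\omega_Y$.

The sequence $u,v$ is regular on each Cohen–Macaulay sheaf $\mathcal O_Y(jK_Y)$. For $j\ge0$ let $R_j=(f'_*\mathcal O_Y(-jK_Y))_0$, a $\mathbb C\{u,v\}$-module of rank $2j+1$. By (V) and the long exact sequences, $u,v$ is regular on $R_j$. Thus $R_j$ is free, and
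$$\bar R_j:=R_j/(u,v)R_j=H^0(\mathcal O_Y(-jK_Y)|_F),\qquad \dim\bar R_j=2j+1,\qquad H^1(\mathcal O_Y(-jK_Y)|_F)=0. \tag{1}$$

In particular $H^0(\mathcal O_F)=\mathbb C$ and $H^1(\mathcal O_F)=0$. So $C'$ is connected and $H^1(\mathcal O_\Gamma)=0$ for every subcurve $\Gamma$. Hence the components of $C'$ are smooth rational curves, and two of them meet in at most one point.

The curve $F$ is Cohen–Macaulay, with dualizing sheaf $\omega|_F\otimes(du\wedge dv)^{-1}$. Duality gives, $G$-equivariantly,
$$H^0(\omega|_F)=0,\qquad H^1(\omega|_F)=\mathbb C\,du\wedge dv. \tag{2}$$

**Lemma 1.** *If $\mathcal Q$ is a coherent quotient of $\omega$ with $\operatorname{Supp}\mathcal Q\subsetneq C'$, then $H^1(\mathcal Q)=0$.*

*Proof.* The space $H^1(\mathcal Q|_F)$ is dual to
$$\operatorname{Hom}(\mathcal Q|_F,\omega|_F)\subset\operatorname{End}(\omega|_F)=\mathbb C\cdot\mathrm{id}.$$
The identity does not factor through a sheaf with smaller support, so $H^1(\mathcal Q|_F)=0$. Since $H^1$ is right exact on sheaves supported on $C'$, this says that $H^1(\mathcal Q)=(u,v)H^1(\mathcal Q)$. Apply Nakayama's lemma. ∎

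### 2.3. The canonical sheaf along a component

For a component $B\subset C'$ and a coherent sheaf $\mathcal A$ on $Y$, write $\mathcal A_B=(\mathcal A\otimes\mathcal O_B)/\text{torsion}$. Let $L_B$ be the line bundle obtained in this way from $\omega$.

For $Q\in B$, choose a branch $B^\sharp$ over $B$ in the index-one cover of $(Y,Q)$. Let $\operatorname{ord}$ be the order of vanishing on $B^\sharp$, normalized so that a coordinate of $B$ at $Q$ has order 1. Invariant functions have integral or infinite order. Hence *two functions of the same weight and of finite order have orders congruent modulo $\mathbb Z$.*

Put
$$w_Q=w_Q(B)=\min\{\operatorname{ord}h: h\Omega\in\omega_Q\}.$$
A section attaining the minimum generates $L_B$ at $Q$. We have $w_Q>0$ exactly when $Q$ is non-Gorenstein. For $N$ divisible by all the indices, the map $L_B^N\to\mathcal O_B(NK_Y)$ vanishes to order $Nw_Q$ at $Q$. So
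$$K_Y\cdot B=\deg L_B+\sum_Q w_Q. \tag{3}$$

**Lemma 2.**

(i) *If $B\neq C'$, then $L_B\cong\mathcal O(-1)$ and $0<-K_Y\cdot B=1-\sum w_Q$. In particular, $w_Q=\frac12$ at a point of index two.*

(ii) *If $B_1,\dots,B_k$ are distinct components with union different from $C'$, then $\omega\to\bigoplus L_{B_i}$ is surjective.*

(iii) *If two components meet at a Gorenstein point, their union is $C'$.*

*Proof.* (i) We have $\deg L_B<0$ by (3), and $H^1(L_B)=0$ by Lemma 1. At a point of index two, $2w_Q$ is a positive integer.

(ii) The cokernel has finite length. It has no sections, because $H^0(\bigoplus L_{B_i})=0$ and the image has $H^1=0$ by Lemma 1.

(iii) At such a point $\omega$ has one generator, so it cannot surject onto $L_{B_1}\oplus L_{B_2}$. ∎

## 3. Counting fixed points

Fix $g\in G$ of order $n>1$, acting on functions and forms by pull-back. Choose $u,v$ to be eigenvectors. Their eigenvalues $\alpha,\beta$ are primitive $n$-th roots of unity.

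**Local traces.** Let $P$ be an isolated fixed point of a finite-order automorphism $g$ of an analytic germ. Choose eigenfunctions $e_1,\dots,e_N$, with eigenvalues $\lambda_i\ne1$, whose only common zero is $P$. They exist because such eigenfunctions cut out the fixed locus. For a finitely generated equivariant $\mathcal O_P$-module $M$, put
$$\ell(g,M)=\frac{\sum_q(-1)^q\operatorname{tr}\big(g\mid H_q(e_1,\dots,e_N;M)\big)}{\prod_i(1-\lambda_i)}.$$
Here $H_q$ is Koszul homology, and $g$ acts on the $i$-th Koszul generator by $\lambda_i$.

Adjoining another eigenfunction with eigenvalue $\lambda\neq1$ multiplies the numerator by $1-\lambda$, by the mapping cone sequence. Comparing two choices with their union, we see that $\ell(g,M)$ is independent of the $e_i$. It is additive in exact sequences, and it equals $\operatorname{tr}(g\mid M)$ when $M$ has finite length.

**Lemma 3.** *For every $\langle g\rangle$-equivariant coherent sheaf $\mathcal M$ on $F$,*
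$$\operatorname{tr}(g\mid H^0(\mathcal M))-\operatorname{tr}(g\mid H^1(\mathcal M))=\sum_{gP=P}\ell(g,\mathcal M_P).$$

*Proof.* Let $\delta(\mathcal M)$ be the difference of the two sides. It is additive and vanishes on sheaves of finite length.

Choose an invariant dense affine open subset $U$ of the projective curve $F$, and a finite union $\Sigma\subset U$ of free orbits meeting every component. Take a nowhere zero function on $\Sigma$ with eigenvalue $\alpha$, extend it to $U$, and project to the $\alpha$-eigenspace. This gives a rational function $e$ on $F$ with $ge=\alpha e$, invertible at all generic points.

Let $\mathcal I\subset\mathcal O_F$ be its ideal of denominators. Multiplication by $1$ and by $e$ gives two maps $\mathcal I\otimes\mathcal M\to\mathcal M$, both isomorphisms outside a finite set. The first is equivariant. The second becomes equivariant when the action on its source is multiplied by $\alpha$. Hence
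$$\delta(\mathcal M)=\delta(\mathcal I\otimes\mathcal M)=\alpha\,\delta(\mathcal I\otimes\mathcal M),$$
and $\delta(\mathcal M)=0$. ∎

**Proposition 4.** *For each fixed point $P$ of $g$, let $r_P$ be the index of $(Y,P)$. There are positive integers $k_P$ such that*
$$1\le\sum_{gP=P}k_Pr_P\le2.$$
*If $k_P=1$, then $(Y,P)/\langle g\rangle$ is a cyclic quotient singularity or is of type $cAx/4$. If the sum is 2, then $\alpha\beta=1$.*

*Proof.* Lemma 3 for $\mathcal O_F$ shows that $g$ has a fixed point. Apply the lemma to $\mathcal O_F$ and to $\omega|_F$, and subtract. Using (2) and the Koszul resolution for $u,v$, we get
$$1+\alpha\beta=(1-\alpha)(1-\beta)\sum_{gP=P}\big(\ell(g,\mathcal O_{Y,P})-\ell(g,\omega_P)\big). \tag{4}$$

We compute the term at $P$. Put $r=r_P$, and apply (T) to $V=(Y,P)/\langle g\rangle$. By simple connectedness, $V^\sharp$ is also the index-one cover of $(Y,P)$. So $V$ has index $nr$. The lifts of $g$ to $V^\sharp$ are the $\zeta\in\mu_{nr}$ with $\zeta^r=\eta$, for some primitive $n$-th root of unity $\eta=\eta_P$.

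Let $A=\mathcal O_{V^\sharp,0}$. Computing with eigenfunctions $e_i$ taken from $\mathcal O_{Y,P}$, and projecting onto $\mu_r$-invariants, we find
$$\ell(g,M^{\mu_r})=\frac1r\sum_{\zeta^r=\eta}\ell(\zeta,M)\qquad\text{for }M=A\text{ and }M=A\Omega.$$

The $x_4$-axis is not contained in $V^\sharp$, because the action on it is not free. So $x_1,x_2,x_3$ is a regular sequence in $A$, with quotient $\mathbb C[x_4]/(x_4^d)$ for some $d\geq 1$. Let $k_P$ be the trace of $\zeta$ on this quotient.

- In the first series of (T), $k_P=d$. If $d=1$, then $V^\sharp$ is smooth.
- In type $cAx/4$, $d$ is odd and $\zeta=\pm\sqrt{-1}$ sends $x_4$ to $-x_4$. So $k_P=1$.

Computing with $x_1,x_2,x_3$ now gives
$$\ell(\zeta,A)-\ell(\zeta,A\Omega)=\frac{k_P(1-\zeta^a)}{(1-\zeta)(1-\zeta^{-1})(1-\zeta^a)}=\frac{k_P}{|1-\zeta|^2}.$$

Differentiate the identity $\sum_{\zeta^r=\eta}(1-\zeta T)^{-1}=r(1-\eta T^r)^{-1}$ at $T=1$. Since $\zeta/(1-\zeta)^2=-|1-\zeta|^{-2}$, we obtain $\sum_{\zeta^r=\eta}|1-\zeta|^{-2}=r^2|1-\eta|^{-2}$. Thus (4) becomes
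$$\sum_{gP=P}\frac{k_Pr_P}{|1-\eta_P|^2}=\frac{1+\alpha\beta}{(1-\alpha)(1-\beta)}. \tag{5}$$

The absolute value of the right side is at most
$$\frac{2}{|1-\alpha|\,|1-\beta|}\le\frac1{|1-\alpha|^2}+\frac1{|1-\beta|^2},$$
and the bound is strict if $\alpha\beta\ne1$. Let $\sigma$ be the sum of $|1-\eta|^{-2}$ over all primitive $n$-th roots of unity $\eta$. Summing the conjugates of (5) under $\operatorname{Gal}(\mathbb Q(\mu_n)/\mathbb Q)$ gives $\sigma\sum k_Pr_P\le2\sigma$, with strict inequality if $\alpha\beta\neq1$. ∎

## 4. A Jacobian estimate

For a component $B$, let $\nu(B)$ be the number of non-Gorenstein points of $Y$ on $B$. Put $\mathcal J(B)=\ker(\omega\to L_B)$.

**Lemma 5.** *Let $B\neq C'$, and let $\mathcal A\subset\mathcal J(B)$ be a coherent subsheaf that equals $\mathcal J(B)$ at general points of $B$. Suppose that each non-Gorenstein point $Q\in B$ satisfies one of the following:*

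(i) *$w_Q<\frac12$;*

(ii) *$Q$ has index two and $\mathcal A\subset\mathfrak m_Q\,\omega$.*

*Then $\chi(\mathcal A_B)\le1-\nu(B)$.*

*Proof.* Outside a finite subset of $B$, the rank-two bundle $\mathcal A_B$ equals $\omega\otimes N^*_{B/Y}$. There adjunction gives an isomorphism
$$\theta\colon\det\mathcal A_B\to L_B^3\otimes T_B.$$
The target has degree $-3+2=-1$. It suffices to show that $\theta$ extends holomorphically to $B$ and vanishes at each non-Gorenstein point. Indeed, then $\deg\mathcal A_B\le-1-\nu(B)$, and $\chi(\mathcal A_B)=\deg\mathcal A_B+2$.

Work on the index-one cover at $Q\in B$. Let $h_1\Omega,h_2\Omega$ be sections of $\mathcal A$, and let $h_3$ be a function that is non-constant on $B^\sharp$. Then
$$\theta(h_1\Omega\wedge h_2\Omega)=\frac{J\,\Omega^3}{d(h_3|_{B^\sharp})},\qquad J=\frac{dh_1\wedge dh_2\wedge dh_3}{\Omega}=\pm\det\frac{\partial(h_1,h_2,h_3,\phi)}{\partial(x_1,x_2,x_3,x_4)}.$$
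If $Q$ is Gorenstein, choose $h_3$ restricting to a coordinate on $B$. This shows that $\theta$ is holomorphic at $Q$.

Otherwise put $w=w_Q$, and choose $h_3$ so that $h_3\Omega$ generates $L_B$. Represent $h_1,h_2,h_3$ by power series of weight $-a$. Since $\operatorname{ord}h_3=w$, the factor $\Omega^3$ has order $-3w$ with respect to $L_B^3$. The differential $d(h_3|_{B^\sharp})$ has order $w-1$ with respect to $T_B^*$. So the displayed section has order
$$\operatorname{ord}J+1-4w. \tag{6}$$

*Case (i).* In each term of the determinant, the rows $h_1,h_2,h_3$ use either the column $x_3$ or both columns $x_1,x_2$. So the term has a factor
$$\frac{\partial h_i}{\partial x_3}\qquad\text{or}\qquad\frac{\partial h_i}{\partial x_1}\cdot\frac{\partial h_j}{\partial x_2}.$$
This factor has weight $-2a$, as does $h_3^2$. Its order, if finite, is non-negative and congruent to $2w$ modulo $\mathbb Z$. Since $2w<1$, the order is at least $2w$. So (6) is at least $1-2w>0$.

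*Case (ii).* Here $w=\frac12$ and the weights are $(1,1,1,0)\bmod 2$. We may take $h_1,h_2$ without linear terms. Their derivatives in $x_1,x_2,x_3$ are invariant and vanish at $0$, so have order at least 1. Their derivatives in $x_4$ have order at least $\frac12$. Hence $\operatorname{ord}J\ge\frac32$, and (6) is positive. ∎

**Corollary 6.**

(i) *If $B\ne C'$ and $w_Q<\frac12$ for all $Q\in B$, then $\nu(B)\le1$.*

(ii) *If two components $B_1,B_2$ meet at a point $P$ of index two and $B_1\cup B_2\ne C'$, then $\nu(B_1)+\nu(B_2)\le3$.*

*Proof.* (i) Take $\mathcal A=\mathcal J(B)$ and $\mathcal A'=\ker(\mathcal A\to\mathcal A_B)$. By Lemmas 1 and 5,
$$0\le\chi(\omega/\mathcal A')=\chi(L_B)+\chi(\mathcal A_B)\le1-\nu(B).$$

(ii) Consider the filtration $\omega\supset\mathcal J\supset\mathcal A\supset\mathcal A'$, where
$$\mathcal J=\mathcal J(B_1)\cap\mathcal J(B_2),\qquad\mathcal A=\mathcal J\cap\mathfrak m_P\,\omega,\qquad\mathcal A'=\ker(\mathcal A\to\mathcal A_{B_1}\oplus\mathcal A_{B_2}).$$
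By Lemma 2(ii), $\omega/\mathcal J=L_{B_1}\oplus L_{B_2}$, which has $\chi=0$.

The space $\omega/\mathfrak m_P\omega$ is spanned by $x_1\Omega,x_2\Omega,x_3\Omega$. It surjects onto the two-dimensional fibre of $\omega/\mathcal J$ at $P$, with kernel $\mathcal J/\mathcal A$. So $\mathcal J/\mathcal A$ has length at most 1.

Finally, $\mathcal A/\mathcal A'$ has finite colength in $\mathcal A_{B_1}\oplus\mathcal A_{B_2}$. By Lemma 2(i), every $Q\ne P$ on $B_i$ has $w_Q<\frac12$, so Lemma 5 applies to both components. With Lemma 1, we get
$$0\le\chi(\omega/\mathcal A')\le1+(1-\nu(B_1))+(1-\nu(B_2)).\qquad∎$$

## 5. Proof of the theorem

Assume now that $C$ is reducible and $G\neq1$. Then $G$ has at least two orbits on the components of $C'$. Note that an element $g\ne1$ has exactly two fixed points on any component that it preserves.

### Proof of (a)

Let $1\ne g\in G$. If $C'$ had only two components, both would be invariant and $g$ would have three fixed points, contrary to Proposition 4. So $C'$ has at least three components. By Lemma 2(iii), *components meet only at non-Gorenstein points.*

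Let $P'$ be a fixed point of $g$, and suppose that it is Gorenstein. It lies on a unique component $B$, which is therefore $g$-invariant. By Proposition 4, the second fixed point on $B$ is also Gorenstein. So $g$ moves every non-Gorenstein point $Q\in B$, and Lemma 2(i) gives
$$2w_Q=w_Q+w_{gQ}<1.$$
Such a point $Q$ exists, because $B$ meets another component. Thus $\nu(B)\ge2$, contrary to Corollary 6(i).

So $P'$ is non-Gorenstein. By Proposition 4 it is the only fixed point of $g$, it has index two, and $k_{P'}=1$. In particular, $g$ preserves no component.

Let $B$ be any component through $P'$. Corollary 6(ii) for $B$ and $gB$ gives $2\nu(B)\le3$. So $P'$ is the only non-Gorenstein point on $B$, and $B$ meets other components only at $P'$. Since $C'$ is connected, all components pass through $P'$, and $P'$ is the only non-Gorenstein point of $Y$.

By Lemma 2(i), each component has anticanonical degree $\frac12$. By flatness, $-K_Y\cdot F=2$. So $F$ has four components, counted with multiplicity. On the other hand, $g$ was arbitrary, so $G$ permutes the components freely and there are at least $2|G|$ of them. Hence **$G=\{1,g\}$, and $F$ has exactly four components $B_1,\dots,B_4$, each of multiplicity one.**

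Thus $g$ acts on $\mathbb C^2$ by $-1$, and $(Z,o)$ is of type $A_1$. The map $Y\to X$ is étale outside $P'$. So the image $P$ of $P'$ is the only non-Gorenstein point of $X$, and it has index 4. ∎

### Proof of (b)

Since $k_{P'}=1$, the point $P$ is $\frac14(1,1,-1)$ or of type $cAx/4$. Take coordinates as in (T) on the common index-one cover of $(X,P)$ and $(Y,P')$. Interchanging $x_1,x_2$ and inverting the generator of $\mu_4$ if necessary, we may assume that the weights are $(1,3,3,0)$ or $(1,3,3,2)$, respectively.

Since $w_{P'}(B_i)=\frac12$, the branch $B_i^\sharp$ is parametrized by a square root $s$ of a coordinate on $B_i$, with
$$(x_1,x_2,x_3)=s\,p_i+O(s^3),\qquad x_4=O(s^2),\qquad 0\ne p_i\in\mathbb C^3.$$
For a linear form $l(x_1,x_2,x_3)$, the value of $l\Omega$ in the fibre of $L_{B_i}$ at $P'$ is $l(p_i)$. The sections $l\Omega$ generate $\omega$ at $P'$. So Lemma 2(ii) shows that
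$$\textit{any three of }p_1,\dots,p_4\textit{ are linearly independent.} \tag{7}$$

The preimage of a component of $C$ consists of two smooth branches $B_i^\sharp$ and $(gB_i)^\sharp$. So that component is imprimitive at $P$, with splitting degree 2 and subindex 2. By (7) the two branches have different tangents, so $p_i$ is not an eigenvector of $\mu_4$. Thus $x_1(p_i)\neq0$ and $(x_2,x_3)(p_i)\ne(0,0)$.

Change $x_2,x_3$ linearly, and add to $x_4$ a suitable multiple of $x_1x_2$ or $x_1^2$, respectively. The coordinates then have orders $(1,1,1,2)$ in $s$. With weights $(1,3,3,0)$ this is a normal form of type $(\mathrm{IA}^\vee)$, and with weights $(1,3,3,2)$ it is the normal form of type $(\mathrm{II}^\vee)$, in the terminology of [Mo88, A.3]. ∎

### Proof of (c)

We first compute the ring $\bar R=\bigoplus_{j\ge0}\bar R_j$. The sheaves $\mathcal O_Y(-jK_Y)|_F$ are Cohen–Macaulay, and $F$ is generically reduced. So an element of $\bar R_j$ that vanishes generically on every $B_i$ is zero. Note also that $\mathcal O_Y(-2K_Y)$ is a line bundle of degree 1 on each $B_i$.

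*Degree one.* Near $P'$ write $y\in\bar R_1$ as $h\Omega^{-1}$, and let $l_y(x_1,x_2,x_3)$ be the linear part of $h$. On $B_i$, the section $y^2$ has a simple zero at $P'$ if $l_y(p_i)\ne0$. Otherwise it has a multiple zero, and so vanishes identically. Hence $y$ vanishes on $B_i$ if and only if $l_y(p_i)=0$.

It follows that $y\mapsto l_y$ is injective, hence bijective by (1). For any basis $y_1,y_2,y_3$ of $\bar R_1$, the ratio $(y_1:y_2:y_3)$ is therefore constant on each $B_i$. By (7), the four values are in general position in $\mathbb P^2$.

Choose the basis so that these values are $(\pm1:\pm1:1)$, with $g$ exchanging $(\epsilon_1:\epsilon_2:1)$ and $(-\epsilon_1:-\epsilon_2:1)$. A projective transformation is determined by its effect on these four points. So the involution $g$ acts on $\bar R_1$ by $\pm\operatorname{diag}(-1,-1,1)$. The ideal of the four points is generated by
$$q_1=y_1^2-y_3^2,\qquad q_2=y_2^2-y_3^2.$$

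*Degree two.* The elements of $\bar R_2$ vanishing at $P'$ embed in $\bigoplus_iH^0(B_i,\mathcal O(1)(-P'))=\mathbb C^4$. Since $\dim\bar R_2=5$, some $y_4\in\bar R_2$ does not vanish at $P'$. A generator of $\mu_4$ multiplies $\Omega^{-2}$ by $-1$. Replacing $y_4$ by $y_4-gy_4$, we may therefore assume that $gy_4=-y_4$.

*Relations.* The function $y_4/y_3^2$ has a pole at $P'$ on each $B_i$, so it is non-constant there. Hence a weighted form $\sum c_k(y_1,y_2,y_3)y_4^k$ is zero in $\bar R$ exactly when all the $c_k$ vanish at the four points. We obtain an injection
$$\mathbb C[y_1,\dots,y_4]/(q_1,q_2)\hookrightarrow\bar R.$$
Its source has Hilbert series $(1-T^2)/(1-T)^3=\sum(2j+1)T^j$. By (1), it is an isomorphism.

*Lifting.* Lift the $y_i$ to eigenvectors in $R=\bigoplus R_j$. By Nakayama's lemma in each degree, $\mathbb C\{u,v\}[y_1,\dots,y_4]\to R$ is surjective. Since each $R_j$ is free, the kernel $I$ satisfies $I/(u,v)I=(q_1,q_2)$. Lift each $q_i$ to an invariant element $q_i-\psi_i\in I$ of degree two. These two elements generate $I$, again by Nakayama's lemma.

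Since $-K_Y$ is ample, $Y=\operatorname{Proj}R$, which gives the equations. The two possible signs of the action on $y_1,y_2,y_3$ define the same automorphism of $\mathbb P(1,1,1,2)$, so the action is as stated. ∎

### Proof of (d)

The central fibre of $X'$ consists of four lines through the vertex $P'=(0:0:0:1)$, exchanged in pairs by the involution. After shrinking the base, all fibres are curves. They are connected, being images of complete intersections in $\mathbb P^3$ under the substitution $y_4=z^2$. Locally $X'$ is a complete intersection or a finite quotient of one, so it is Cohen–Macaulay.

The involution is free outside $P'$ and $X=X'/\mu_2$ is terminal. So $X'$ has isolated singularities, is normal, and has smooth general fibre.

It follows that $X'$ does not contain the singular locus $\{(0:0:0:1)\}\times\mathbb C^2$ of the ambient space. Otherwise the equations would not involve $y_4$, and every nearby fibre would be four concurrent lines. Thus adjunction applies in codimension one and gives
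$$\mathcal O_{X'}(-K_{X'})\cong\mathcal O_{X'}(5-2-2)=\mathcal O_{X'}(1).$$
Since $X'\to X$ is étale in codimension one, $-K_X$ is relatively ample. The map $X\to\mathbb C^2/\mu_2$ of normal spaces has connected one-dimensional fibres, so it is a ℚ-conic bundle. Its central fibre has two components. ∎

## 6. A by-product

The next statement was conjectured by Iskovskikh. In [MP1, Theorem 1.2.7] it is deduced from the classification for irreducible $C$. We did not use it above, and its proof needs only §§2–3.

**Corollary 7.** *The base of any ℚ-conic bundle has only Du Val singularities of type A.*

*Proof.* We must show that $G$ is a cyclic subgroup of $SL_2(\mathbb C)$.

Suppose first that two components of $C'$ meet at a Gorenstein point. They make up $C'$, by Lemma 2(iii). Every $g\ne1$ exchanges them, since it cannot have three fixed points. So $G\subset\{\pm1\}$.

Otherwise, a Gorenstein fixed point of $g\ne1$ lies on a unique component, and this component contains a second fixed point. So the sum in Proposition 4 is always 2, and $G\subset SL_2(\mathbb C)$.

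If $G$ is not cyclic, it contains the central element $-1$. If $-1$ has one fixed point, then $G$ fixes that point and is a quotient of the cyclic local fundamental group given by (T). If $-1$ has two fixed points, they are Gorenstein and lie on one component, which is then $G$-invariant. In that case $G$ is a finite subgroup of $PGL_2(\mathbb C)$ with a unique involution. In both cases $G$ is cyclic, a contradiction. ∎
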